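\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sa}{\mathrm{sa}}
\renewcommand{\setminus}{\smallsetminus}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calV{\mathcal{V}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{The Kadison basis problem over C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a unital C$^*$-algebra, represented on a separable infinite-dimensional Hilbert space $H$ with a cyclic unit vector $\xi$.
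We prove that $H$ has an orthonormal basis of the form $(u_n\xi)$, with each $u_n$ a unitary of $A$, if and only if
there is no non-zero finite-dimensional subrepresentation. This answers, for C$^*$-algebras and arbitrary states,
a question that Kadison raised for factors of type $\mathrm{II}_1$. The proof consists in solving finite linear systems exactly in the
unitary group of $A$. It also shows that the least codimension of a closed subspace of $A$ with no unitary element
is the least dimension of an irreducible representation of $A$.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 46L05, 46L30, 46B15, 15A30.

\vskip 2mm
\noindent
\emph{Keywords:} C$^*$-algebra, Unitary element, Orthonormal basis, Kadison's problem, Dieudonn\'e's theorem, Codimension.

\section{Introduction}

Let $A$ be a complex C$^*$-algebra. We write $A_\sa$ for its self-adjoint part, $A^*$ for its dual space
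and $A^{**}$ for its enveloping von Neumann algebra. A functional $\varphi\in A^*$ is identified with its normal extension to $A^{**}$.
Inner products are linear in the first variable, and $\T$ is the unit circle of $\C$.

A \textbf{block} of $A$ is a direct summand of $A^{**}$ that is isomorphic to a matrix algebra $\Mat_n(\C)$ with $n\geq 1$.
The blocks correspond to the equivalence classes of finite-dimensional irreducible representations of $A$.
We denote by $p_\sigma$ the unity of the block $\sigma$, and we set $z:=\sum_\sigma p_\sigma$.
Thus, the von Neumann algebra $(1-z)A^{**}$ has no non-zero finite-dimensional direct summand.

A functional $\varphi\in A^*$ is called \textbf{block-free} when it vanishes on every block, or equivalently on $zA^{**}$.
If $A=C(K)$ for a compact space $K$, this means that $\varphi$ is a measure with no atom.
If $A$ has no finite-dimensional irreducible representation, then all its functionals are block-free.

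Given a norm-dense real linear subspace $\calD$ of $A_\sa$, we set
$$\calE(\calD):=\bigl\{e^{ig}e^{ih} \mid (g,h)\in \calD^2\bigr\},$$
the exponentials being computed in $A^{**}$. When $A$ is unital, this is a set of unitaries of $A$.

Finally, let $A$ be unital and let $\pi$ be a unital representation of $A$ on a Hilbert space $H$, with a cyclic unit vector $\xi$;
in other words, $(\pi,H,\xi)$ is the GNS representation of a state. We write $a\xi$ for $\pi(a)\xi$.
A \textbf{unitary basis} for $(\pi,H,\xi)$ is a family $(u_j)$ of unitaries of $A$ such that $(u_j\xi)$ is an orthonormal basis of $H$.

In 1967, Kadison asked whether the trace of a factor of type $\mathrm{II}_1$ always has a unitary basis (see \cite{Ge}).
The following answer was obtained in 2026 \cite{HTZ}.

\begin{theo}[He, Tang and Zhang]\label{known}
Let $M$ be a von Neumann algebra with separable predual and no minimal projection, and $\tau$ be a faithful normal tracial state on $M$.
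Then, $L^2(M,\tau)$ has an orthonormal basis that consists of self-adjoint unitaries of $M$.
\end{theo}

The model for Kadison's question is the algebra of a discrete group, in which the group elements form a unitary basis.
Before Theorem \ref{known}, De and Mukherjee \cite{DM} had constructed orthonormal bases of GNS spaces
from operators that are uniformly bounded but not necessarily unitary.
Theorem \ref{known} itself relies on a non-commutative form of Lyapunov's convexity theorem, a subject developed by Akemann and Anderson \cite{AA}.
Such theorems produce projections, and a C$^*$-algebra may have no projection besides $0$ and $1$.
One can of course approximate the unitaries of $\pi(A)''$ by those of $A$, but orthogonality is lost in the process.

To the best of our knowledge, the question has remained open for C$^*$-algebras.
We answer it for every state whose GNS space is separable and infinite-dimensional.

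\begin{theo}\label{basis}
Let $A$ be a unital C$^*$-algebra and $(\pi,H,\xi)$ be a cyclic representation of $A$, with $\|\xi\|=1$ and
$H$ separable and infinite-dimensional. Let $\calD$ be a dense real linear subspace of $A_\sa$.
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item There is a unitary basis for $(\pi,H,\xi)$;
\item There is a unitary basis for $(\pi,H,\xi)$ whose terms belong to $\calE(\calD)$;
\item The representation $\pi$ has no non-zero finite-dimensional subrepresentation.
\end{enumerate}
\end{theo}

Condition (c) holds for every state of a simple, separable, infinite-dimensional unital C$^*$-algebra.
It also holds for every normal state, tracial or not, of a von Neumann algebra with separable predual and no minimal projection.
In contrast with Theorem \ref{known}, the unitaries cannot be required to be self-adjoint, as $C([0,1])$ shows.
Separability cannot simply be dropped either: see the end of Section \ref{basissection}.

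When $A=C(K)$, the finite-dimensional irreducible subrepresentations of $L^2(\mu)$ come from the atoms of $\mu$.
Taking for $\calD$ the space of real polynomial functions, we obtain:

\begin{cor}
Let $\mu$ be a compactly supported Borel probability measure on $\R^d$ with no atom.
Then, there are real polynomials $P_1,P_2,\dots$ such that $(e^{iP_n})_{n\geq 1}$ is an orthonormal basis of $L^2(\mu)$.
\end{cor}

Polynomials of degree at most $1$ would not suffice, for instance for the middle-third Cantor measure \cite{JP}.

Theorem \ref{basis} will be derived from the following interpolation theorem.

\begin{theo}\label{interpolation}
Let $A$ be a unital C$^*$-algebra, $\calD$ be a dense real linear subspace of $A_\sa$, and
$\calL$ be a finite-dimensional linear subspace of $A^*$ that consists of block-free functionals.
Then, for every $a\in A$ with $\|a\|<1$, there exists $u\in\calE(\calD)$ such that
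$$\forall \varphi\in\calL,\quad \varphi(u)=\varphi(a).$$
\end{theo}

For $a=0$, smooth phases and integrable functions on an interval, this is the theorem of Lazarev and Lieb \cite{LL},
a smooth version of that of Hobby and Rice \cite{HR}.
The strict inequality is needed. Indeed, let $K$ be the closed unit disc, $a\in C(K)$ be the identity function, and $\varphi(f)$ be the mean of
$f\overline{a}$ over $\T$. A unitary $u$ with $\varphi(u)=\varphi(a)$ would be a retraction of $K$ onto $\T$.

For functionals that are not block-free, there is a sharp bound on the number of homogeneous equations that can always be solved.
Dieudonn\'e \cite{Dieudonne} proved that a subspace of $\Mat_n(\C)$ with codimension less than $n$ contains an invertible matrix.
For Banach algebras, the hyperplanes with no invertible element are described by the Gleason--Kahane--\.Zelazko theorem (see \cite{Badea}),
and higher codimensions were studied for some function algebras in \cite{GR,Jarosz}.
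We show that Dieudonn\'e's bound holds in every unital C$^*$-algebra, with unitary elements in place of invertible ones.

\begin{theo}\label{codim}
Let $A$ be a unital C$^*$-algebra and $\calV$ be a closed linear subspace of $A$ with finite codimension $c$.
Assume that every irreducible representation of $A$ has dimension greater than $c$ (possibly infinite).
Then, $\calV$ contains a unitary, which can be taken in the connected component of $1$ in the unitary group.
\end{theo}

The bound is optimal. If $\pi$ is an irreducible representation of finite dimension $n$ and $\eta$ is a non-zero vector, then
$\{a\in A : \pi(a)\eta=0\}$ has codimension $n$ and contains no unitary.

Our strategy is to solve the linear system first in $A^{**}$, where there is much freedom, and to use this freedom to find a solution
at which the system is a submersion along unitary directions. Only the functionals that live on finitely many blocks can prevent this,
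and they are dealt with in a finite-dimensional quotient. Such a solution is approximated by a unitary of $A$,
and Brouwer's theorem removes the error. This passage from approximate to exact solutions is the main new point.
The approximation step goes back to Dye \cite{Dye} and Halmos \cite{Halmos},
and the exhaustion argument that leads from Theorem \ref{interpolation} to Theorem \ref{basis} follows the idea of \cite{HTZ}.

Section \ref{basic} gathers the lemmas. Theorems \ref{interpolation} and \ref{basis} are proved in Section \ref{mainproof},
and Theorem \ref{codim} in Section \ref{codimproof}.
For the standard facts on von Neumann algebras, we refer to \cite{Takesaki}.

\section{Basic results}\label{basic}

In this section, $A$ need not be unital, and $\calD$ is a dense real linear subspace of $A_\sa$.

\subsection{Approximation lemma}

\begin{Def}
An element $x\in A^{**}$ is called \textbf{admissible} when $\|x\|\leq 1$ and $p_\sigma x$ is a unitary of $\sigma$ for every block $\sigma$.
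\end{Def}

\begin{lemma}[Approximation lemma]\label{approx}
Every admissible element of $A^{**}$ belongs to the weak$^*$ closure of $\{e^{ig} \mid g\in\calD\}$.
\end{lemma}

\begin{proof}
Every unitary of $A^{**}$ reads $e^{ig}$ with $g$ self-adjoint and $\|g\|\leq\pi$.
By Kaplansky's density theorem, $g$ is the $\sigma$-strong limit of a bounded net $(g_\alpha)$ in $A_\sa$, and then
$e^{ig_\alpha}$ tends $\sigma$-strongly to $e^{ig}$. As $\calD$ is norm-dense in $A_\sa$,
it only remains to approximate an admissible element by unitaries of $A^{**}$.

The algebra $A^{**}$ is the product of a von Neumann algebra with no minimal projection and of a family of factors of type I.
A normal functional is a norm limit of functionals that involve only finitely many of these summands.
Hence, we can work in each summand separately. In a block there is nothing to prove.

Let $x$ be a contraction on an infinite-dimensional Hilbert space, and $e$ be a projection of finite rank.
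The compression $exe$ has a unitary dilation on a subspace of dimension twice the rank of $e$ \cite{Halmos}.
Extending it by the identity, we find a unitary $u_e$ such that $eu_ee=exe$. As $e$ increases, $u_e$ tends weak$^*$ to $x$.

Finally, let $M$ be a von Neumann algebra with no minimal projection, and let $u,v$ be unitaries of $M$.
A maximal abelian $*$-subalgebra $\calA$ that contains $u^*v$ has no minimal projection either.
Given normal functionals $\varphi_1,\dots,\varphi_m$ on $M$, Lyapunov's convexity theorem for atomless measures
yields a projection $e\in\calA$ such that
$$\forall j, \quad \varphi_j\bigl((u-v)e\bigr)=\tfrac12\,\varphi_j(u-v).$$
The element $ue+v(1-e)=u\bigl(e+u^*v(1-e)\bigr)$ is unitary, and each $\varphi_j$ takes the same value on it as on $\frac12(u+v)$.
Therefore, the weak$^*$ closure of the unitary group of $M$ is stable under taking midpoints, and hence it is convex.
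By the Russo--Dye theorem, it is the closed unit ball of $M$.
\end{proof}

\subsection{Correction lemma}

Let $M$ be a von Neumann algebra. A normal functional on $M$ is \textbf{hermitian} when it is real on the self-adjoint elements.
Given a normal functional $\varphi$ and an element $x\in M$, we write
$$\varphi_x : w\in M\mapsto \varphi(xw).$$

\begin{Def}
Let $\calL$ be a complex linear space of normal functionals on $M$.
An element $x\in M$ is called \textbf{$\calL$-regular} when $\varphi_x$ is non-hermitian for all $\varphi\in\calL\setminus\{0\}$.
\end{Def}

\begin{lemma}[Correction lemma]\label{correction}
Let $\calL$ be a finite-dimensional linear subspace of $A^*$, and $x\in A^{**}$ be admissible and $\calL$-regular.
Then, there exists $u\in\calE(\calD)$ such that $\varphi(u)=\varphi(x)$ for all $\varphi\in\calL$.
\end{lemma}

\begin{proof}
We can assume that $\calL\neq\{0\}$. Take a basis $(\varphi_1,\dots,\varphi_c)$ of $\calL$, and set
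$\Phi:=(\varphi_1,\dots,\varphi_c) : A^{**}\rightarrow\C^c$. We claim that the real-linear map
$$h\in\calD\mapsto i\,\Phi(xh)\in\C^c$$
is surjective. Otherwise, a non-zero real-linear form $w\mapsto\Rea\sum_j\alpha_jw_j$ would vanish on its range.
With $\varphi:=\sum_j\alpha_j\varphi_j$, this means that $\varphi_x$ is real on $\calD$.
By density, $\varphi_x$ would be hermitian, contradicting the regularity of $x$.

Hence, this map restricts to a bijection $D : E\rightarrow\C^c$ for some real subspace $E$ of $\calD$.
Choose $\varepsilon>0$ such that $\|D^{-1}\|\,\|\Phi\|\,\varepsilon\leq 1$, and denote by $B$ the closed ball of $E$ with center $0$ and radius $\varepsilon$.
For self-adjoint $h$ we have $\|e^{ih}-1-ih\|\leq\frac12\|h\|^2$, whence
\begin{equation}\label{taylor}
\forall h\in B,\quad \bigl\|D^{-1}\bigl(\Phi(xe^{ih})-\Phi(x)\bigr)-h\bigr\|\leq\frac{\varepsilon}{2}\cdot
\end{equation}
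By the approximation lemma, $x$ is the weak$^*$ limit of a net of elements $e^{ig}$ with $g\in\calD$.
This net is bounded, and the set $\{e^{ih}\mid h\in B\}$ is norm-compact. Thus, some $g\in\calD$ satisfies
\begin{equation}\label{uniform}
\forall h\in B,\quad \bigl\|D^{-1}\bigl(\Phi(e^{ig}e^{ih})-\Phi(xe^{ih})\bigr)\bigr\|\leq\frac{\varepsilon}{2}\cdot
\end{equation}
By \eqref{taylor} and \eqref{uniform}, the continuous map
$$h\mapsto h-D^{-1}\bigl(\Phi(e^{ig}e^{ih})-\Phi(x)\bigr)$$
takes $B$ into itself. Brouwer's theorem provides a fixed point $h$, and then $\Phi(e^{ig}e^{ih})=\Phi(x)$.
\end{proof}

\subsection{On the existence of regular elements}

We shall use the following standard fact \cite{BCR}. If $S$ is a semialgebraic subset of $\R^k\times\R^l$ whose fibers over the points of $\R^k$
all have dimension at most $m$, then the projection of $S$ on $\R^l$ has dimension at most $k+m$.

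\begin{lemma}\label{regular1}
Let $M$ be a von Neumann algebra with no non-zero finite-dimensional direct summand, $\calL$ be a finite-dimensional space of normal functionals on $M$,
and $a\in M$ be such that $\|a\|<1$. Then, there is an $\calL$-regular element $x\in M$ such that $\|x\|<1$ and
$\varphi(x)=\varphi(a)$ for all $\varphi\in\calL$.
\end{lemma}

\begin{proof}
Let $\varphi\in\calL\setminus\{0\}$. We first prove that the linear map $y\in M\mapsto\varphi_y$ has infinite rank.
If not, the left ideal $J:=\{w\in M : \varphi(Mw)=\{0\}\}$ has finite codimension.
The kernel of the action of $M$ on $M/J$ is
$$\{w\in M : \varphi(MwM)=\{0\}\}.$$
This two-sided ideal is weak$^*$ closed, proper, and of finite codimension.
It is therefore complemented by a non-zero finite-dimensional direct summand, a contradiction.

Set $c:=\dim\calL$, and denote by $M_0$ the common kernel of the elements of $\calL$.
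Since $M_0$ has finite codimension, for each non-zero $\varphi\in\calL$ there are $2c+1$ elements $y$ of $M_0$ whose functionals
$\varphi_y$ are linearly independent. The same elements work for all functionals close to $\varphi$.
By compactness of the unit sphere of $\calL$, we obtain a finite-dimensional complex subspace $Y$ of $M_0$ such that
$y\in Y\mapsto\varphi_y$ has rank at least $2c+1$ for all $\varphi\in\calL\setminus\{0\}$.

Consider the set
$$S:=\{(\varphi,y)\in(\calL\setminus\{0\})\times Y : \; \varphi_{a+y}\ \text{is hermitian}\}.$$
It is semialgebraic, because $\varphi_{a+y}$ lies in a fixed finite-dimensional space and depends polynomially on $(\varphi,y)$.
Its fiber over $\varphi$ is either empty or a translate of the real subspace
$$Y_\varphi:=\{y\in Y : \varphi_y\ \text{is hermitian}\}.$$
Now, $Y_\varphi\cap iY_\varphi=\{y\in Y:\varphi_y=0\}$ has real codimension at least $2(2c+1)$ in $Y$,
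and hence $Y_\varphi$ has real codimension at least $2c+1$.
As $\dim_\R\calL=2c$, the projection of $S$ on $Y$ has dimension less than $\dim_\R Y$.
We pick $y\in Y$ outside of this projection with $\|y\|<1-\|a\|$, and we take $x:=a+y$.
\end{proof}

\begin{lemma}\label{regular2}
Let $\calL$ be a finite-dimensional linear subspace of $A^*$ in which every non-zero functional is non-zero on infinitely many blocks.
For each block $\sigma$, let $u_\sigma$ be a unitary of $\sigma$. Then, there are scalars $\omega_\sigma\in\T$ such that every $x\in A^{**}$
with $zx=\sum_\sigma\omega_\sigma u_\sigma$ is $\calL$-regular.
\end{lemma}

\begin{proof}
Set $c:=\dim\calL$. By compactness, there is a finite set $\Sigma$ of blocks such that every $\varphi\in\calL\setminus\{0\}$
is non-zero on at least $2c+1$ blocks of $\Sigma$. Consider the semialgebraic set
$$S:=\{(\varphi,\omega)\in(\calL\setminus\{0\})\times\T^\Sigma : \;
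\omega_\sigma\varphi_{u_\sigma}\ \text{is hermitian for all $\sigma\in\Sigma$}\}.$$
If $\varphi$ is non-zero on $\sigma$, then $\varphi_{u_\sigma}\neq 0$, and at most two values of $\omega_\sigma$ make
$\omega_\sigma\varphi_{u_\sigma}$ hermitian. Thus, the non-empty fibers of $S$ over $\calL$ have dimension at most $\#\Sigma-(2c+1)$,
and some $\omega\in\T^\Sigma$ lies outside of the projection of $S$. We set $\omega_\sigma:=1$ for the remaining blocks.

Let $x$ be as in the statement, and let $\varphi\in\calL$ be such that $\varphi_x$ is hermitian.
Since each $p_\sigma$ is a central projection, each functional $\varphi_{p_\sigma x}=\omega_\sigma\varphi_{u_\sigma}$ is hermitian.
The choice of $\omega$ forces $\varphi=0$.
\end{proof}

\subsection{Unitary matrices in large subspaces of $\Mat_n(\C)$}

The last two results of this section serve only for Theorem \ref{codim}, in which each block has to be handled separately.

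\begin{lemma}\label{pairs}
Let $\lambda_1,\dots,\lambda_n$ be real numbers with a positive sum. Then, at least $2n-2$ ordered pairs $(j,k)\in\{1,\dots,n\}^2$ satisfy $\lambda_j+\lambda_k>0$.
\end{lemma}

\begin{proof}
Let us call such pairs good. We use induction on $n$, and we assume that $\lambda_1\geq\cdots\geq\lambda_n$.
If $\lambda_1+\lambda_n>0$, then the $2n-1$ pairs that involve the index $1$ are good.

Otherwise, $n\geq 3$ and $\lambda_2+\cdots+\lambda_{n-1}>0$. In particular $\lambda_2>0$, so that the four pairs in $\{1,2\}^2$ are good.
This settles the case $n=3$. If $n\geq 4$, then by induction $\{2,\dots,n-1\}^2$ contains at least $2n-6\geq 2$ good pairs.
One of them differs from $(2,2)$, whence $\lambda_1+\lambda_3>0$.
Adding $(1,1)$, $(1,2)$, $(2,1)$, $(1,3)$ and $(3,1)$, we find at least $2n-1$ good pairs.
\end{proof}

\begin{prop}\label{matrix}
Let $\Phi:\Mat_n(\C)\rightarrow\C^c$ be a linear map, with $c<n$. Then, $\Phi$ vanishes at some unitary matrix.
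\end{prop}

\begin{proof}
Let $u$ minimize $\|\Phi(u)\|$ on the unitary group. Replacing $\Phi$ with $x\mapsto\Phi(ux)$, we can assume that $u=I_n$.
Suppose that $w:=\Phi(I_n)$ is non-zero. There is a matrix $\rho$ such that $\langle\Phi(x),w\rangle=\tr(\rho x)$ for all $x$,
and $\tr\rho=\|w\|^2>0$. For a hermitian matrix $h$ and a small real number $t$,
$$\|\Phi(e^{ith})\|^2=\|w\|^2-2t\,\Ima\tr(\rho h)+t^2\bigl(\|\Phi(h)\|^2-\Rea\tr(\rho h^2)\bigr)+O(t^3).$$
By minimality, $\tr(\rho h)$ is real for all such $h$, so that $\rho$ is hermitian, and
\begin{equation}\label{second}
\tr(\rho h^2)\leq\|\Phi(h)\|^2.
\end{equation}
Moreover, $\Phi$ maps the hermitian matrices into the real hyperplane of $\C^c$ defined by $\Ima\langle\,\cdot\,,w\rangle=0$.
By \eqref{second}, $\Phi$ is injective on any real space of hermitian matrices on which the quadratic form
$q : h\mapsto\tr(\rho h^2)$ is positive definite. Such a space therefore has dimension at most $2c-1\leq 2n-3$.

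However, in an orthonormal basis of eigenvectors of $\rho$, with eigenvalues $\lambda_1,\dots,\lambda_n$, we have
$$q(h)=\frac12\sum_{j,k}(\lambda_j+\lambda_k)\,|h_{j,k}|^2.$$
The positive index of $q$ is thus the number of ordered pairs $(j,k)$ such that $\lambda_j+\lambda_k>0$.
It is at least $2n-2$ by Lemma \ref{pairs}, a contradiction.
\end{proof}

\section{The proof of Theorems \ref{interpolation} and \ref{basis}}\label{mainproof}

\subsection{Interpolation by unitaries}

Let $A$, $\calD$, $\calL$ and $a$ be as in Theorem \ref{interpolation}, and set $M:=(1-z)A^{**}$.
As the elements of $\calL$ vanish on $zA^{**}$, restricting them to $M$ is an injective operation.
We apply Lemma \ref{regular1} to these restrictions and to $(1-z)a$.
This yields $y\in M$, with $\|y\|<1$, such that
$$\forall\varphi\in\calL,\quad \varphi(y)=\varphi\bigl((1-z)a\bigr)=\varphi(a),$$
and such that $\varphi_y$ is non-hermitian on $M$ for all $\varphi\in\calL\setminus\{0\}$.

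The element $x:=z+y$ is admissible. For all $\varphi\in\calL$ we have $\varphi_x=\varphi_y$ and $\varphi(x)=\varphi(a)$.
In particular, $x$ is $\calL$-regular, and Theorem \ref{interpolation} follows from the correction lemma.

\subsection{Unitary bases}\label{basissection}

We turn to Theorem \ref{basis}, in which (b) obviously implies (a).

Assume that (a) holds, and let $(u_j)$ be a unitary basis.
Let $K$ be a non-zero finite-dimensional invariant subspace of $H$, and $P$ be the orthogonal projection onto $K$.
Then, $P$ commutes with $\pi(A)$, and $P\xi\neq 0$ because $\xi$ is cyclic. Computing the Hilbert--Schmidt norm of $P$, we find
\begin{equation}\label{HS}
\dim K=\sum_j\|Pu_j\xi\|^2=\sum_j\|P\xi\|^2.
\end{equation}
The last sum is infinite since $H$ is infinite-dimensional. Hence, no such $K$ exists, and (c) holds.

From now on, we assume that (c) holds. The normal extension of $\pi$ to $A^{**}$ then vanishes on every block $\sigma$,
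since otherwise $\pi(\sigma)\eta$ would be a non-zero finite-dimensional invariant subspace for some $\eta\in H$.
Therefore, the functional $b\mapsto\langle b\xi,\eta\rangle$ is block-free for all $\eta\in H$.

Let us call a list $(u_1,\dots,u_n)$ of elements of $\calE(\calD)$ \emph{orthonormal} when the list $(u_1\xi,\dots,u_n\xi)$ is orthonormal.

\begin{claim}\label{exhaust}
Let $a\in A$ with $\|a\|\leq 1$, and let $\varepsilon>0$. Every orthonormal list can be extended to an orthonormal list $(u_1,\dots,u_m)$
such that the distance from $a\xi$ to the span of $u_1\xi,\dots,u_m\xi$ is less than $\varepsilon$.
\end{claim}

\begin{proof}
Let $(u_1,\dots,u_n)$ be an orthonormal list for which this distance is at least $\varepsilon$. Set
$$r:=a-\sum_{j=1}^n\langle a\xi,u_j\xi\rangle\,u_j.$$
Then, $r\xi$ is orthogonal to $u_1\xi,\dots,u_n\xi$, and $\langle r\xi,a\xi\rangle=\|r\xi\|^2\geq\varepsilon^2$.
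The inequalities of Bessel and Cauchy--Schwarz give $\|r\|\leq 1+\sqrt n$.
We apply Theorem \ref{interpolation} to the element $r/(2+\sqrt n)$ and to the span of the functionals $b\mapsto\langle b\xi,\eta\rangle$,
with $\eta\in\{u_1\xi,\dots,u_n\xi,a\xi\}$. We obtain $u_{n+1}\in\calE(\calD)$ such that $(u_1,\dots,u_{n+1})$ is orthonormal and
$$|\langle u_{n+1}\xi,a\xi\rangle|^2\geq\frac{\varepsilon^4}{(2+\sqrt n)^2}\cdot$$
The series $\sum_n(2+\sqrt n)^{-2}$ diverges. By Bessel's inequality, this step can only be repeated finitely many times, which proves the claim.
\end{proof}

As $H$ is separable and $\xi$ is cyclic, there is a sequence $(a_m)_{m\geq 1}$ in the closed unit ball of $A$ such that
the vectors $a_m\xi$ span a dense subspace of $H$. We can assume that each term is repeated infinitely many times.
Starting from the empty list, we apply Claim \ref{exhaust} successively to the pairs $(a_m,1/m)$.
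The resulting vectors $u_j\xi$ are orthonormal, and their closed span contains every $a_m\xi$.
Hence, (b) holds, and Theorem \ref{basis} is proved.

\vskip 3mm
Note that \eqref{HS} also applies to a separable invariant subspace $K$, in which case only countably many vectors $Pu_j\xi$ can be non-zero.
Thus, if $H$ is non-separable and has a non-zero separable invariant subspace, there is no unitary basis, even if (c) holds.
We do not settle the non-separable case here.

\section{The proof of Theorem \ref{codim}}\label{codimproof}

Let $\calL\subset A^*$ be the annihilator of $\calV$. It has dimension $c$, and since $\calV$ is closed
we are looking for a unitary at which all the elements of $\calL$ vanish.
Every block has size greater than $c$. By Proposition \ref{matrix}, we can choose in each block $\sigma$ a unitary $u_\sigma$ such that
$$\forall\varphi\in\calL,\quad\varphi(u_\sigma)=0.$$

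Let us say that a functional is \textbf{finitely supported} when it vanishes on $(1-z)A^{**}$ and on all but finitely many blocks.
The finitely supported elements of $\calL$ form a linear subspace $\calL_0$, and we distinguish two cases.

\subsection{Case 1: $\calL_0=\{0\}$.}

In this case, we prove that $\calL$ vanishes at some element of $\calE(A_\sa)$.
The argument uses neither that $A$ is unital, nor that $\dim\calL$ is exactly $c$ rather than at most $c$.

Set $M:=(1-z)A^{**}$. We apply Lemma \ref{regular1}, with $a=0$, to the restrictions to $M$ of the elements of $\calL$.
This yields $y\in M$, with $\|y\|<1$, such that $\calL$ vanishes at $y$ and $\varphi_y$ is non-hermitian on $M$
whenever $\varphi\in\calL$ is non-zero on $M$.

Denote by $\calL_1$ the space of all elements of $\calL$ that vanish on $M$.
As $\calL_0=\{0\}$, every non-zero element of $\calL_1$ is non-zero on infinitely many blocks.
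Let $(\omega_\sigma)$ be the family that Lemma \ref{regular2} provides for $\calL_1$, and set
$$x:=y+\sum_\sigma\omega_\sigma u_\sigma,$$
the sum being weak$^*$ convergent. Then, $x$ is admissible, and $\calL$ vanishes at $x$ by normality.

Let $\varphi\in\calL\setminus\{0\}$. If $\varphi\notin\calL_1$, then $\varphi_x$ is non-hermitian because it agrees with $\varphi_y$ on $M$.
If $\varphi\in\calL_1$, then $\varphi_x$ is non-hermitian by the choice of $(\omega_\sigma)$.
Thus, $x$ is $\calL$-regular, and the correction lemma gives the desired element of $\calE(A_\sa)$.

\subsection{Case 2: $\calL_0\neq\{0\}$.}

Since $\calL_0$ is finite-dimensional, there is a finite set $\Sigma$ of blocks such that, with $p:=\sum_{\sigma\in\Sigma}p_\sigma$,
all the elements of $\calL_0$ vanish on $(1-p)A^{**}$.
The $*$-homomorphism $a\in A\mapsto pa\in pA^{**}$ is surjective, because its range is weak$^*$ dense in a finite-dimensional space.
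Lifting a self-adjoint logarithm, we find $f\in A_\sa$ such that the unitary $v:=e^{if}$ satisfies
$$pv=\sum_{\sigma\in\Sigma}u_\sigma.$$
In particular, $\calL$ vanishes at $pv$.

The kernel $I$ of this homomorphism is a C$^*$-algebra, and $I^{**}$ is identified with $(1-p)A^{**}$.
Hence, the blocks of $I$ are the blocks of $A$ that do not belong to $\Sigma$, and all of them have size greater than $c$.
Denote by $\calL'\subset I^*$ the space of the restrictions to $I^{**}$ of the functionals $\varphi_v$, with $\varphi\in\calL$.
It has dimension at most $c$.

\begin{claim}
No non-zero element of $\calL'$ is finitely supported.
\end{claim}

\begin{proof}
Let $\varphi\in\calL$ be such that the restriction of $\varphi_v$ to $I^{**}$ is finitely supported.
As $\Sigma$ is finite, $\varphi_v$ is finitely supported as a functional on $A$.
Multiplication by $v$ maps each direct summand of $A^{**}$ onto itself, whence $\varphi\in\calL_0$.
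Then, $\varphi$ vanishes on $(1-p)A^{**}$, and so does $\varphi_v$.
\end{proof}

We can therefore apply Case 1 to $I$ and $\calL'$. It provides $g$ and $h$ in $I_\sa$ such that,
for the unitary $w:=e^{ig}e^{ih}$ of $A$, the space $\calL'$ vanishes at $(1-p)w$.
Moreover $pw=p$, since $pg=ph=0$. For all $\varphi\in\calL$, it follows that
$$\varphi(vw)=\varphi(pv)+\varphi_v\bigl((1-p)w\bigr)=0.$$
Thus, $\calV$ contains $e^{if}e^{ig}e^{ih}$. In both cases the unitary is a product of exponentials, and Theorem \ref{codim} is proved.

\begin{thebibliography}{99}

\bibitem{AA}
C.~A. Akemann, J. Anderson,
Lyapunov theorems for operator algebras.
\emph{Mem. Amer. Math. Soc.} \textbf{94} (1991), no.~458.

\bibitem{Badea}
C. Badea,
The Gleason--Kahane--\.Zelazko theorem: a gentle introduction.
Preprint, 2026, arXiv:2610.39769.

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy,
\emph{Real Algebraic Geometry.}
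Springer, 1998.

\bibitem{DM}
D. De, K. Mukherjee,
On the existence of uniformly bounded self-adjoint bases in GNS spaces.
\emph{Doc. Math.} \textbf{28} (2023).

\bibitem{Dieudonne}
J. Dieudonn\'e,
Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables.
\emph{Arch. Math.} \textbf{1} (1949), 282--287.

\bibitem{Dye}
H.~A. Dye,
The unitary structure in finite rings of operators.
\emph{Duke Math. J.} \textbf{20} (1953), 55--69.

\bibitem{GR}
R.~V. Garimella, N.~V. Rao,
Closed subspaces of finite codimension in some function algebras.
\emph{Proc. Amer. Math. Soc.} \textbf{101} (1987), 657--661.

\bibitem{Ge}
L. Ge,
On ``Problems on von Neumann algebras by R. Kadison, 1967''.
\emph{Acta Math. Sin. (Engl. Ser.)} \textbf{19} (2003), 619--624.

\bibitem{Halmos}
P.~R. Halmos,
Normal dilations and extensions of operators.
\emph{Summa Brasil. Math.} \textbf{2} (1950), 125--134.

\bibitem{HTZ}
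Y. He, Q. Tang, T. Zhang,
arXiv preprint on Kadison's problem on orthonormal bases of unitaries in factors of type $\mathrm{II}_1$, 2026.

\bibitem{HR}
C.~R. Hobby, J.~R. Rice,
A moment problem in $L_1$ approximation.
\emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 665--670.

\bibitem{Jarosz}
K. Jarosz,
Finite codimensional ideals in function algebras.
\emph{Trans. Amer. Math. Soc.} \textbf{287} (1985), 779--785.

\bibitem{JP}
P.~E.~T. Jorgensen, S. Pedersen,
Dense analytic subspaces in fractal $L^2$-spaces.
\emph{J. Anal. Math.} \textbf{75} (1998), 185--228.

\bibitem{LL}
O. Lazarev, E.~H. Lieb,
A smooth, complex generalization of the Hobby--Rice theorem.
\emph{Indiana Univ. Math. J.} \textbf{62} (2013), 1133--1141.

\bibitem{Takesaki}
M. Takesaki,
\emph{Theory of Operator Algebras I.}
Springer, 1979.

\end{thebibliography}

\end{document}
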